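# A short proof that the Gaudin Bethe algebra is the algebra of functions on the critical set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukhin, Tarasov and Varchenko proved that the weight function identifies the regular representation of the algebra of functions on the critical set of the $\mathfrak{gl}_{N+1}$ master function with a module over the Bethe algebra. We give a short proof that uses no Shapovalov form, no Hessian and no Schubert calculus. The coordinates of the weight function span an ideal in the algebra of functions, and this is the unit ideal because Bethe vectors do not vanish. We prove non-vanishing by adding a Verma module of highest weight zero at an extra point and sending that point to infinity. The only input about the Gaudin model is the classical Bethe ansatz, which we also prove from the definitions.

## 1. The theorem

Put $r=N+1$. Let $\mathfrak g=\mathfrak{gl}_r$, with matrix units $e_{ab}$, and let $\mathfrak n_-$ be the strictly lower triangular subalgebra. We identify weights with diagonal matrices, and the basis $\epsilon_a=e_{aa}$ is orthonormal.

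Let $L=L_1\otimes\dots\otimes L_n$, where $L_s$ is the irreducible module with highest weight a partition $\lambda^{(s)}$ and highest weight vector $v_s$. Fix distinct $z_1,\dots,z_n\in\mathbb C$. Let $t_1,\dots,t_l$ be variables, each with a *colour* in $\{1,\dots,N\}$, and let $\Sigma$ be the group of colour-preserving permutations. If $t_j$ has colour $i$, put $\nu_j=\epsilon_i-\epsilon_{i+1}$ and $f_j=e_{i+1,i}$. We assume that
$$\lambda=\sum_s\lambda^{(s)}-\sum_j\nu_j$$
is a partition.

**The master function** and its logarithmic derivatives are
$$\Phi=\prod_{j<m}(t_j-t_m)^{(\nu_j,\nu_m)}\prod_{j,s}(t_j-z_s)^{-(\nu_j,\lambda^{(s)})},\qquad
\Psi_j=\sum_{m\ne j}\frac{(\nu_j,\nu_m)}{t_j-t_m}-\sum_s\frac{(\nu_j,\lambda^{(s)})}{t_j-z_s}.$$
Let $U\subset\mathbb C^l$ be the complement of the hyperplanes $t_j=t_m$ with $j\neq m$, $(\nu_j,\nu_m)\neq0$, and of the hyperplanes $t_j=z_s$ with $f_jv_s\ne0$. This is the set where $\Phi$ is regular and nonzero.

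A *critical point* is a common zero $p\in U$ of the $\Psi_j$. Its local algebra $A_p$ is the algebra of germs at $p$ modulo the $\Psi_j$. There are finitely many critical points, and $\dim A_p<\infty$ ([MV1]; we reprove this at the end of §4). The algebra $A_p$ carries the Grothendieck residue form. We use only that this form is nondegenerate and satisfies $(xx',y)=(x,x'y)$ [GH, Ch. 5].

**The weight function** [SV]. Put $g_\varnothing=1$, and for nonempty $S\subset\{1,\dots,l\}$ put
$$g_S(u)=\sum_{\text{orderings }(j_1,\dots,j_m)\text{ of }S}\frac{f_{j_1}\cdots f_{j_m}}{(t_{j_1}-t_{j_2})\cdots(t_{j_{m-1}}-t_{j_m})(t_{j_m}-u)}\ \in\ \mathcal U(\mathfrak n_-).$$
The weight function is
$$\omega(t)=\sum_{S_1\sqcup\dots\sqcup S_n=\{1,\dots,l\}}g_{S_1}(z_1)v_1\otimes\dots\otimes g_{S_n}(z_n)v_n .$$
It has weight $\lambda$ and is $\Sigma$-invariant.

It is also regular on $U$. Indeed, pair the orderings that differ by exchanging adjacent entries $j,m$. The residue of $g_S$ along $t_j=t_m$ becomes a sum of terms containing $[f_j,f_m]$, which vanishes when $(\nu_j,\nu_m)=0$. A pole of $g_S(z_s)v_s$ along $t_j=z_s$ can only come from terms ending in $f_jv_s$.

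**The Bethe algebra.** Write $\partial=d/du$. For $X\in\mathfrak g$ put $X(u)=\sum_sX^{(s)}/(u-z_s)$, where $X^{(s)}$ acts on $L_s$. Put
$$\chi_k(u)=\sum_s\frac{\lambda^{(s)}_k}{u-z_s}-\sum_j\frac{(\nu_j,\epsilon_k)}{u-t_j}=\frac{\lambda_k}{u}+O(u^{-2}).$$
With $\operatorname{rdet}(C_{ab})=\sum_\sigma(-1)^\sigma C_{1\sigma(1)}\cdots C_{r\sigma(r)}$, define
$$D_{\mathcal B}=\operatorname{rdet}\big(\delta_{ab}\partial-e_{ba}(u)\big)=\partial^r+\sum_{i=1}^rB_i(u)\partial^{r-i},$$
$$D_\Phi=(\partial-\chi_1)\cdots(\partial-\chi_r)=\partial^r+\sum_{i=1}^rG_i(u)\partial^{r-i}.$$
Expand $B_i=\sum_{m\ge i}B_{im}u^{-m}$ and $G_i=\sum_{m\ge i}G_{im}u^{-m}$. Then $G_{im}\in\mathbb C[t]^\Sigma$. The Bethe algebra $\mathcal B$ is the unital algebra generated by the $B_{im}$.

Let $P$ be a nonempty finite set of critical points in distinct $\Sigma$-orbits. Let $A=\bigoplus_{p\in P}A_p$, with the direct sum of the residue forms, and let $\omega_A\in L\otimes A$ be the image of $\omega$. Define
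$$\alpha:A\to L,\qquad \alpha(x)=(x,\omega_A),\qquad M=\alpha(A),\qquad M_p=\alpha(A_p).$$

**Theorem 1** (Mukhin–Tarasov–Varchenko [MTV]).

1. $M$ is a $\mathcal B$-submodule of the space of singular vectors of weight $\lambda$ in $L$. Let $A_B$ be the image of $\mathcal B$ in $\operatorname{End}M$.
2. The map $\alpha:A\to M$ is a linear isomorphism. In particular $M=\bigoplus_{p\in P}M_p$.
3. There is a unique algebra isomorphism $\beta:A\to A_B$ sending the class of $G_{im}$ to $B_{im}|_M$ for all $i,m$.
4. $\alpha(xy)=\beta(x)\alpha(y)$ for all $x,y\in A$.
5. The Bethe vectors $\omega(p)$, $p\in P$, lie in $M$ and are linearly independent.

For a single point this is [MTV, Theorem 5.5 and Corollary 5.6]. For a full set of orbit representatives it is [MTV, Theorem 7.1 and Corollary 7.2]. In the latter statements points of one orbit must be identified, as is customary, since they give the same $M_p$.

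## 2. Previous proofs, and what is new

For nondegenerate critical points, $\omega(p)\ne0$ follows from the norm formula of Mukhin–Varchenko [MV2] and Varchenko [V1]: the Shapovalov square of the Bethe vector is the Hessian of $\log\Phi$. Chmutov and Scherbak [CS] conjectured non-vanishing in general and verified it in examples.

The proof of Theorem 1 in [MTV] starts from the Bethe ansatz (Proposition 2 below). It then has two substantial steps.

* To show that the $G_{im}$ generate $A_p$, it uses the theorem of Belkale–Mukhin–Varchenko [BMV] identifying $A_p$ with a local algebra of an intersection of Schubert cells.
* To show that $\alpha$ is injective, it uses the norm formula as an identity in $A_p$, the symmetry of $\mathcal B$ for the Shapovalov form, and the relation between the Hessian, the socle and the trace of $A_p$.

Varchenko [V2] later proved non-vanishing at isolated critical points for all simple Lie algebras. That work uses hyperplane arrangements and compares the contravariant form with the residue form. I know of no earlier proof of Theorem 1 that avoids such a comparison.

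What is new here is the proof. Lemma 3, a recursion for power series that does not use the critical point equations, replaces the first step. Lemma 5, a limit argument with one auxiliary Verma module, replaces the second. All critical points are treated at once. Finiteness of the critical set and singularity of the Bethe vectors, which [MTV] quotes from [MV1] and [SV], come out as consequences.

A reader who accepts the Bethe ansatz, as [MTV] does, needs only §4. The appendix proves the Bethe ansatz by partial fractions, so the argument as a whole depends only on textbook facts.

Several ideas have precedents. The recursion in Lemma 3 is the Frobenius method; compare [MTV, Lemma 2.3]. Lemma 5 plays weights against a central character, as in Frenkel's comparison of Wakimoto and Verma modules [F, Proposition 6.3]. The generating function in the appendix imitates the free fields of [FFR]. The anticommutation relation used there is the Manin matrix property observed in [CF].

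## 3. The Bethe ansatz

The definitions of $U$, $\Psi_j$, $\omega$, $B_{im}$ and $G_{im}$ make sense for arbitrary highest weight modules $L_s$, with no condition on $\lambda$. The function $\omega$ remains regular on $U$, by the same argument.

**Proposition 2.** For arbitrary highest weight modules $L_s$, the $B_{im}$ commute with $\mathfrak g$, and
$$B_{im}\,\omega=G_{im}\,\omega\qquad\text{in }\ L\otimes\mathbb C[U]/(\Psi_1,\dots,\Psi_l).$$

This is known: see [MTV2, §9] and [MTV, Theorem 5.4], and [FFR, MM] for the approach through Wakimoto modules. The appendix contains a complete proof.

## 4. Proof of Theorem 1

We use twice the formula
$$\Big(\partial-\frac{\mu_1}u\Big)\cdots\Big(\partial-\frac{\mu_k}u\Big)u^d=\prod_{i=1}^k(d-\mu_i-k+i)\;u^{d-k}.\tag{1}$$

**Lemma 3.** The $G_{im}$ generate $\mathbb C[t]^\Sigma$. Their classes generate $A$.

*Proof.* Let $K$ be the unital algebra they generate. Put $D_k=(\partial-\chi_1)\cdots(\partial-\chi_k)$. Suppose that $D_k$ has coefficients in $K[[u^{-1}]]$, as is true for $k=r$. The operator $D_k$ kills
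$$\varphi=\prod_s(u-z_s)^{\lambda^{(s)}_k}\prod_j(u-t_j)^{-(\nu_j,\epsilon_k)}=u^{\lambda_k}(1+a_1u^{-1}+a_2u^{-2}+\cdots),$$
because $\varphi'/\varphi=\chi_k$. By (1), the coefficient of $u^{\lambda_k-k-m}$ in $D_k\varphi=0$ gives
$$a_m\prod_{i=1}^k(\lambda_k-\lambda_i-m-k+i)\ \in\ K+Ka_1+\dots+Ka_{m-1}\qquad(m\ge1).$$
Every factor in the product is negative, since $\lambda$ is a partition. Hence all $a_m$ lie in $K$, and $\chi_k\in K[[u^{-1}]]$. Dividing $D_k$ on the right by $\partial-\chi_k$ shows that $D_{k-1}$ has coefficients in $K[[u^{-1}]]$.

By descending induction, all $\chi_k$ lie in $K[[u^{-1}]]$. Up to a series independent of $t$, the sum $\chi_1+\dots+\chi_k$ equals $-\sum_j(u-t_j)^{-1}$, taken over the variables of colour $k$. So $K$ contains all power sums in each colour, and $K=\mathbb C[t]^\Sigma$.

The elementary symmetric polynomials in each colour separate the points of $P$. They are local coordinates at each point of $U$, because variables of the same colour are distinct there. By the Chinese remainder theorem, $\mathbb C[t]^\Sigma\to A$ is onto. ∎

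**Lemma 4.** The $G_{ii}$ are constants. If $v\in L$ satisfies $B_{ii}v=G_{ii}v$ for all $i$, then $v$ lies in the isotypic component of $L$ of highest weight $\lambda$.

*Proof.* Taking leading terms at $u=\infty$ gives
$$\partial^r+\sum_iB_{ii}u^{-i}\partial^{r-i}=\operatorname{rdet}\Big(\delta_{ab}\partial-\frac{e_{ba}}u\Big),\qquad
\partial^r+\sum_iG_{ii}u^{-i}\partial^{r-i}=\Big(\partial-\frac{\lambda_1}u\Big)\cdots\Big(\partial-\frac{\lambda_r}u\Big).$$
Apply the first operator to a scalar function times a singular vector of weight $\mu$. Reading the term of $\sigma$ from the right, we see that it vanishes unless $\sigma(r)=r$, then $\sigma(r-1)=r-1$, and so on. Thus the operator acts as $(\partial-\mu_1/u)\cdots(\partial-\mu_r/u)$. It commutes with $\mathfrak g$, so it acts in this way on the whole $\mu$-isotypic component.

By (1), this scalar operator determines the numbers $\mu_i+r-i$. They are strictly decreasing in $i$, so it equals the second operator only when $\mu=\lambda$. ∎

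**Lemma 5.** $\omega(p)\ne0$ at every critical point $p$.

*Proof.* Add to $L$ one more tensor factor: the Verma module $\mathcal U(\mathfrak n_-)$ of highest weight $0$, placed at a point $w$ different from all $z_s$ and $p_j$. This changes neither the $\Psi_j$ nor the $G_i$, and $p$ is a critical point of the enlarged model. Its Bethe vector is a rational function of $w$:
$$\widetilde\omega(w)=\omega(p)\otimes1+\sum_{S\ne\varnothing}\omega_S\otimes g_S(w)\big|_{t=p}.\tag{2}$$
Here $\omega_S\in L$ is the value at $p$ of the weight function in the variables $t_j$, $j\notin S$. It has weight $\lambda+\sum_{j\in S}\nu_j$.

*The function $\widetilde\omega$ is not zero.* Let $\pi$ be the character of $\mathcal U(\mathfrak n_-)$ sending every $e_{i+1,i}$ to $1$. Grouping orderings by their last entry gives
$$g_S(w)=\sum_{j\in S}\frac{g_{S\setminus j}(t_j)f_j}{t_j-w}\qquad(S\neq\varnothing).\tag{3}$$
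By induction and partial fractions, $\pi(g_S(w))=\prod_{j\in S}(t_j-w)^{-1}$. So the term $v_1\otimes\dots\otimes v_n\otimes g_{\{1,\dots,l\}}(w)$ of (2) is nonzero. No other term has the same weight in $L$.

*Send $w$ to infinity.* There is therefore an integer $d$ such that $\eta=\lim_{w\to\infty}w^d\,\widetilde\omega(w)$ exists and is nonzero. Let $\widetilde B_i$ be the operators of the enlarged model. Proposition 2 gives an identity of rational functions,
$$\widetilde B_i(u)\,\widetilde\omega(w)=G_i(u)\big|_{t=p}\;\widetilde\omega(w).$$
For fixed $u$, the operator $\widetilde B_i(u)$ is a polynomial in $(u-w)^{-1}$ with constant term $B_i(u)\otimes1$. Multiply by $w^d$ and let $w\to\infty$ with $u$ fixed. We obtain
$$(B_i(u)\otimes1)\,\eta=G_i(u)\big|_{t=p}\;\eta .$$
Now expand at $u=\infty$. By Lemma 4, all $L$-components of $\eta$ lie in the $\lambda$-isotypic component, which has no weight higher than $\lambda$.

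If $\omega(p)$ were zero, (2) would show that the $L$-components of $\eta$ involve only weights strictly higher than $\lambda$. This would force $\eta=0$, a contradiction. ∎

**Proof of Theorem 1.** Consider the span of the coordinates of $\omega_A$,
$$I=\{\ell(\omega_A):\ell\in L^*\}\subset A .$$
By Proposition 2, $G_{im}\,\ell(\omega_A)=(\ell\circ B_{im})(\omega_A)$. So $I$ is an ideal, by Lemma 3. By Lemma 5 it lies in no maximal ideal. Hence
$$I=A.\tag{4}$$
If $\alpha(x)=0$, then $(x,I)=0$, so $x=0$. This proves part 2.

Next,
$$B_{im}\alpha(y)=(y,G_{im}\omega_A)=\alpha(G_{im}y).\tag{5}$$
Thus $M$ is a $\mathcal B$-submodule. By (5) and Lemma 4, it lies in the $\lambda$-isotypic component. Its vectors have weight $\lambda$, so they are singular. This proves part 1.

Define $\beta:A\to\operatorname{End}M$ by the formula in part 4. It is an injective homomorphism, being the regular representation transported by $\alpha$. By (5) it sends $G_{im}$ to $B_{im}|_M$. By Lemma 3 these values determine it, and its image is $A_B$. This proves parts 3 and 4.

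Finally, $\omega(p)=\alpha(x_p)$, where $(x_p,\cdot)$ is evaluation at $p$. The $x_p$ are linearly independent, which proves part 5. ∎

**Finiteness.** The proof of (4) uses no residues. It applies unchanged to $\bigoplus_{p\in P}A_p/\mathfrak m_p^d$, where $\mathfrak m_p$ is the maximal ideal and $d\ge1$. Hence $\sum_{p\in P}\dim A_p/\mathfrak m_p^d\le\dim L$ for all $P$ and $d$. So there are finitely many critical points, and $\dim A_p<\infty$ by Nakayama's lemma.

## Appendix. Proof of Proposition 2

Here the $L_s$ are arbitrary highest weight modules. Equalities are identities of rational functions, so in proving them we may take $t$ generic.

### A.1. A generating function

Extend scalars to $R=\mathbb C[c_1,\dots,c_l]/(c_1^2,\dots,c_l^2)$. Write $\langle Y\rangle$ for the coefficient of $c_1\cdots c_l$ in $Y$. The derivations $\theta_j=c_j\,\partial/\partial c_j$ satisfy $\langle\theta_jY\rangle=\langle Y\rangle$, so
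$$\langle Y\otimes\theta_jZ\rangle=\langle(1-\theta_j)Y\otimes Z\rangle.\tag{6}$$
Put
$$g(u)=\sum_Sg_S(u)\prod_{j\in S}c_j,\qquad F=g(z_1)v_1\otimes\dots\otimes g(z_n)v_n,$$
so that $\omega=\langle F\rangle$. Since $c_jg(u)$ is regular at $u=t_j$, we may write $g(t_j)$ in any expression divisible by $c_j$. By (3),
$$g(u)=1+\sum_j\frac{c_j\,g(t_j)f_j}{t_j-u}.\tag{7}$$

The element $g(u)$ is group-like for the coproduct $\Delta$. Indeed, $\Delta g$ and $g\otimes g$ both equal $1$ at infinity. Their polar parts at $t_j$ are
$$\frac{c_j\,\Delta g(t_j)\,\Delta f_j}{t_j-u}\qquad\text{and}\qquad\frac{c_j\,(g(t_j)\otimes g(t_j))\,\Delta f_j}{t_j-u},$$
which agree by induction on $l$. Hence the finite series $\log g(u)$ is primitive, and lies in $\mathfrak n_-\otimes R$.

We also have
$$\theta_jg(u)=\frac{c_j\operatorname{Ad}_{g(t_j)}f_j}{t_j-u}\;g(u).\tag{8}$$
To see this, note that by (7) we can write $g=\tilde g\cdot\big(1+c_mf_m/(t_m-u)\big)$ with $\tilde g^{\pm1}$ regular at $t_m$. Therefore $(\theta_jg)g^{-1}$ is regular at $t_m$ for $m\ne j$, and its polar part at $t_j$ is the fraction in (8). It vanishes at infinity, so (8) follows.

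For $X\in\mathfrak g$ put
$$J_X(u)=\sum_s\frac{(\operatorname{Ad}_{g(u)}X)^{(s)}}{u-z_s}\,F .$$
This function vanishes at infinity. Its residue at $z_s$ is $F$ with $v_s$ replaced by $Xv_s$. By (7), its polar part at $t_j$ is $c_jJ_{[f_j,X]}(t_j)/(t_j-u)$. By (8), $c_jJ_{f_j}(t_j)=\theta_jF$. So for diagonal $h$,
$$J_h(u)=\Big(\sum_s\frac{(\lambda^{(s)},h)}{u-z_s}-\sum_j\frac{(\nu_j,h)\,\theta_j}{u-t_j}\Big)F.\tag{9}$$

### A.2. Two identities

Let $E$ be the exterior algebra on $\xi_1,\dots,\xi_r$, with $e_{ab}$ acting as the derivation $-\xi_b\,\partial/\partial\xi_a$. Then $g(u)$ acts on $E$ by automorphisms. Put
$$\gamma_k=g(u)\xi_k=\sum_{a\le k}\gamma_{ak}\xi_a,\qquad\Gamma_k=\gamma_k\gamma_{k+1}\cdots\gamma_r,\qquad W_k=\langle\Gamma_k\otimes F\rangle .$$
Here $\gamma_{kk}=1$, $W_{r+1}=1\otimes\omega$ and $W_1=\xi_1\cdots\xi_r\otimes\omega$.

**Lemma 6.** For $1\le k\le r$,
$$\sum_{a\le k}\langle\gamma_a\otimes J_{e_{ak}}(u)\rangle=\chi_k\langle\gamma_k\otimes F\rangle+\sum_j\Big(\frac{(\nu_j,\epsilon_k)}{u-t_j}-\Psi_j\Big)\langle\theta_j\gamma_k\otimes F\rangle .$$

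*Proof.* By (9) and (6), the term $a=k$ gives everything on the right except the terms with $\Psi_j$. For the terms $a<k$, consider
$$Q(u)=\sum_{a<b}\operatorname{Ad}_{g(u)}e_{ba}\otimes J_{e_{ab}}(u).$$
It vanishes at infinity, and it is regular at $z_s$ because $e_{ab}v_s=0$ for $a<b$. The commutation relations give
$$\Big[\Delta f_j,\ \sum_{a<b}e_{ba}\otimes e_{ab}\Big]=-f_j\otimes\nu_j .$$
So (7), applied in the module $\mathfrak g\otimes\mathfrak g$, yields
$$Q(u)=-\sum_j\frac{c_j\operatorname{Ad}_{g(t_j)}f_j\otimes J_{\nu_j}(t_j)}{t_j-u}.$$
Let the first tensor factor act on $-\gamma_k$, and use (8):
$$\sum_{a<k}\gamma_a\otimes J_{e_{ak}}(u)=\sum_j\theta_j\gamma_k\otimes J_{\nu_j}(t_j).$$
By (9), (6) and $c_j\theta_j=0$, applying $\langle\,\cdot\,\rangle$ to the right side gives
$$-\sum_j\Psi_j\langle\theta_j\gamma_k\otimes F\rangle+\sum_{j\ne m}\frac{(\nu_j,\nu_m)}{t_j-t_m}\langle\theta_m\theta_j\gamma_k\otimes F\rangle .$$
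The second sum vanishes by antisymmetry in $j,m$. ∎

**Lemma 7.** For $1\le k\le r$,
$$\sum_{a\le k}\langle\gamma_a\Gamma_{k+1}\otimes J_{e_{ak}}(u)\rangle=\chi_kW_k+W_k'-\sum_j\Psi_j\langle(\theta_j\gamma_k)\Gamma_{k+1}\otimes F\rangle .$$

*Proof.* The vector $\zeta=\xi_{k+1}\cdots\xi_r$ is singular, of weight $\mu=-\epsilon_{k+1}-\dots-\epsilon_r$. Add the module it generates as an extra tensor factor at a point $w$. Then $F$ becomes $\Gamma_{k+1}(w)\otimes F$, the function $\chi_k$ is unchanged, and $\Psi_j$ becomes $\Psi_j-(\nu_j,\mu)/(t_j-w)$. Write Lemma 6 for this model, multiply the two factors lying in $E$, and let $w\to u$.

On the right, the coefficient of the term with $\theta_j\gamma_k$ tends to
$$\frac{(\nu_j,\mu-\epsilon_k)}{t_j-u}-\Psi_j .$$
The numerator is $1$ if $t_j$ has colour $k-1$, and $0$ otherwise. Each term of $\gamma_k-\xi_k$ involves exactly one $j$ of colour $k-1$, and depends on $u$ through the factor $1/(t_j-u)$. Hence the sum of $\theta_j\gamma_k/(t_j-u)$ over that colour is $\gamma_k'$. The right side therefore tends to
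$$\chi_kW_k+\langle\gamma_k'\Gamma_{k+1}\otimes F\rangle-\sum_j\Psi_j\langle(\theta_j\gamma_k)\Gamma_{k+1}\otimes F\rangle .$$

On the left, the points $z_s$ contribute the sum in the statement. The point $w$ contributes $\langle T\otimes F\rangle$, where
$$T=\lim_{w\to u}\ g(u)\sum_{a\le k}\xi_a\,e_{ak}\,\frac{g(u)^{-1}g(w)\zeta}{u-w}=-g(u)\sum_{a\le k}\xi_a\,e_{ak}Y,\qquad Y=g^{-1}g'\zeta .$$
The limit exists because $e_{ak}\zeta=0$ for $a\le k$. Since $g^{-1}g'\in\mathfrak n_-\otimes R$, each monomial of $Y$ contains exactly one $\xi_a$ with $a\le k$. Also $\xi_ae_{ak}=\xi_k\xi_a\,\partial/\partial\xi_a$. Thus $T=-g(u)(\xi_kY)=-\gamma_k\Gamma_{k+1}'$. Moving this term to the right completes $W_k'$. ∎

### A.3. The determinant

Put $C_{ab}=\delta_{ab}\partial-e_{ba}(u)$ and $\psi_a=\sum_b\xi_bC_{ab}$, acting on $E\otimes L$-valued functions. Then $\psi_1\cdots\psi_r=\xi_1\cdots\xi_r\,D_{\mathcal B}$.

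From $[X(u),Y(u)]=-\frac d{du}[X,Y](u)$ we get
$$[C_{ab},C_{km}]=\frac d{du}\big(\delta_{km}e_{ba}+\delta_{kb}e_{ma}-\delta_{ab}e_{mk}-\delta_{am}e_{bk}\big)(u).$$
This is symmetric in $b,m$, so $\psi_a\psi_k+\psi_k\psi_a=0$ for all $a,k$.

We can also write
$$\psi_k=\xi_k\partial+\sum_{a,b}(e_{ab}\xi_k)\,e_{ba}(u).\tag{10}$$
The tensor $\sum e_{ab}\otimes e_{ba}$ is $\mathfrak g$-invariant, so the $\psi_k$ transform under $\mathfrak g$ like the $\xi_k$. They anticommute, so $\psi_1\cdots\psi_r$ transforms like $\xi_1\cdots\xi_r$. Hence $D_{\mathcal B}$ commutes with $\mathfrak g$.

For a scalar function $\varphi$, formula (10) and the invariance of the same tensor under $\operatorname{Ad}_{g(u)}$ give
$$\sum_{a\le k}\psi_a\big(\varphi\,\langle\gamma_{ak}\Gamma_{k+1}\otimes F\rangle\big)=(\varphi W_k)'-\varphi\sum_{a=1}^r\langle\gamma_a\Gamma_{k+1}\otimes J_{e_{ak}}(u)\rangle .\tag{11}$$
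The terms with $a>k$ vanish, since then $\gamma_a\Gamma_{k+1}=0$.

Now expand at $u=\infty$, and take $\varphi\in\mathbb C[t]((u^{-1}))$. By the regularity argument in §1, all terms in (11) and Lemma 7 have coefficients regular on $U$. So we may reduce modulo the $\Psi_j$. By Lemma 7, the right side of (11) becomes $(\varphi'-\chi_k\varphi)W_k$.

Apply $\psi_1\cdots\psi_{k-1}$. This kills the terms with $a<k$ on the left, and leaves
$$\psi_1\cdots\psi_k\,(\varphi W_{k+1})\equiv\psi_1\cdots\psi_{k-1}\big((\varphi'-\chi_k\varphi)W_k\big).$$
Using this for $k=r,r-1,\dots,1$ gives $D_{\mathcal B}(\varphi\,\omega)\equiv(D_\Phi\varphi)\,\omega$. Taking $\varphi=1,u,\dots,u^{r-1}$ in turn, we obtain $B_i(u)\omega\equiv G_i(u)\omega$ for all $i$. This proves Proposition 2. ∎
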